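\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\Au}{\mathcal{A}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\title[Pattern avoidance over large alphabets]{Pattern avoidance in words over large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"and\'en and Mansour showed that, for fixed $k$, the number of words of
length $n$ on $k$ letters avoiding a pattern with $d$ distinct letters is
asymptotic to $Cn^M(d-1)^n$, where $M$ is read off from an automaton. We give
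an estimate that holds for all $n$ and $k$ at once, with an error term of
optimal order for every pattern. For a permutation pattern and $n\geq k$ it
says that the number is $(d-1)^n(n/k)^Me^{O(k)}$. We then study the exponent.
For a permutation of length $d$ the ratio $M/k$ tends to a finite limit. We
prove that the least value of this limit is $d-1$, and that both its greatest
value and its value for almost all permutations are $\exp(d^{1/2+o(1)})$.
\end{abstract}
\maketitle

\noindent{\sc 2020 Mathematics Subject Classification}: 05A05, 05A16, 05D40, 68Q45.

%=================================================================
\section{Introduction}
The subject of this paper is the number of words that avoid a given pattern
when both the length of the words and the size of the alphabet are allowed to
grow. For a fixed alphabet the asymptotic form of this number has been known
for twenty years. We remove the restriction on the alphabet, and we find out
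how small and how large the exponent in the formula can be.

Write $[k]=\{1,\ldots,k\}$, let $S^*$ be the set of finite words with letters
in $S$, and let $\sym_d$ be the set of permutations of $[d]$. A {\em pattern}
is a word $p=p_1\cdots p_{\ell+1}$ whose set of letters is $[d]$. We always
assume $d\geq2$. A word {\em contains} $p$ if it has a subsequence
order-isomorphic to $p$, and {\em avoids} $p$ otherwise. The words in $[k]^n$
that avoid $p$ form the set $[k]^n(p)$. Logarithms are natural unless a base is
shown.

Regev \cite{Reg} proved that, for fixed $k$, the number
$|[k]^n(12\cdots(\ell+1))|$ is asymptotic to an explicit constant times
$n^{\ell(k-\ell)}\ell^n$. Br\"and\'en and Mansour \cite{BM} treated all
patterns by means of the minimal automaton $\Au(p,k)$ that accepts the words in
$[k]^*$ avoiding $p$. Call a path in this automaton {\em simple} if it leaves
from the initial state, uses no loop and visits only accepting states.

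\begin{theorem}[{\cite[Theorem 3.2]{BM}}]\label{BMthm}
Fix a pattern $p$ with $d$ distinct letters and an integer $k\geq d$. Let
$M=M(p,k)$ be such that $M+1$ is the largest number of states with $d-1$ loops
on a simple path of $\Au(p,k)$. Then $|[k]^n(p)|\sim Cn^M(d-1)^n$ as
$n\to\infty$, for some $C=C(p,k)>0$.
\end{theorem}

This theorem does not say how large $n$ has to be, nor how $M$ and $C$ depend
on $p$ and $k$. Mansour, Rastegar and Roitershtein \cite{MRR} extended it to
words with a bounded number of occurrences, again for fixed $k$. The only
explicit general bound that we know of is due to Mansour and Rastegar
\cite{MR}. It states that
$$
|[k]^n(p)|\leq\sum_{j=0}^{R}\binom nj(k-d+1)^j(d-1)^{n-j},
\qquad R=(\ell+1)\binom kd,
$$
for $k>d$ and $n>R$, so that $M=O(k^d)$. At the other end of the range, the
theorems of Klazar \cite{Kl00} and of Marcus and Tardos \cite{MT} show that
$|[n]^n(p)|$ grows only exponentially when $p$ is a permutation. Our first
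result covers the whole range.

\begin{theorem}\label{uniform}
Let $p$ be a pattern with $d$ distinct letters. There is a constant $c=c(p)$
such that for all $k\geq d$ and $n\geq0$ we have, with $M=M(p,k)$,
$$
1\;\leq\;\frac{|[k]^n(p)|}{\sum_{j=0}^{M}\binom nj(d-1)^{n-j}}\;\leq\;
\begin{cases}
e^{ck}&\text{if $p$ is a permutation,}\\
k^{ck}&\text{otherwise.}
\end{cases}
$$
For every $p$ the upper bound is best possible apart from the value of $c$.
\end{theorem}

\begin{corollary}\label{uniformcor}
For a fixed $p\in\sym_d$ we have, uniformly for $n\geq k\geq d$,
$$
|[k]^n(p)|=(d-1)^n\Big(\frac nk\Big)^{M(p,k)}e^{O(k)}.
$$
In particular $C(p,k)=k^{-M(p,k)}e^{O(k)}$.
\end{corollary}

Thus the exponent $M$ governs the count as soon as $n/k$ is large. Our second
result describes its size.

\begin{theorem}\label{exponent}
There are absolute constants $c_1,c_2>0$ with the following properties.
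\begin{itemize}
\item[(i)] For every pattern $p$ of length $\ell+1$ with $d$ distinct letters
and every $k\geq d$,
$$M(p,k)\geq\ell(k-d+1).$$
\item[(ii)] For all large $d$, every $p\in\sym_d$ and every $k\geq d$,
$$M(p,k)\leq k\exp\Big(\sqrt d\,e^{c_1\sqrt{\log d\log\log d}}\Big).$$
\item[(iii)] The proportion of $p\in\sym_d$ such that
$$M(p,k)\geq k\exp\big(c_2\sqrt d\,\big)\quad\text{for all }k\geq2d$$
tends to $1$ as $d\to\infty$.
\end{itemize}
\end{theorem}

By Regev's theorem equality holds in (i) for the increasing pattern, which
therefore has the least exponent among all patterns of its length. We shall see
that $\mu(p):=\lim_{k\to\infty}M(p,k)/k$ exists and is finite for every
permutation $p$. Hence
$$
\min_{p\in\sym_d}\mu(p)=d-1,\qquad
\max_{p\in\sym_d}\mu(p)=\exp\big(d^{1/2+o(1)}\big),
$$
and $\mu(p)=\exp(d^{1/2+o(1)})$ for almost all $p\in\sym_d$.

Parts (ii) and (iii) have counterparts for Stanley--Wilf and F\"uredi--Hajnal
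limits. Fox \cite{Fox} discovered that these limits are typically
superpolynomial in $d$, and Cibulka and Kyn\v cl \cite{CK} gave a
subexponential upper bound for almost all patterns. Geneson \cite{Gen} recently
proved that the limits are at most $\exp(\sqrt d\,e^{O(\sqrt{\log d})})$ for
all $p\in\sym_d$ and at least $\exp(\Omega(\sqrt d))$ for almost all. These
results do not transfer directly, because $M$ is governed by $0$--$1$ matrices
with only $d$ ones in each column. Inserting Geneson's bound in the elementary
inequality \eqref{crude} below gives only $\mu(p)\leq\exp(d^{3/2+o(1)})$. His
embedding theorem uses a matrix whose number of rows is superpolynomial in $d$.
The main step here, Theorem~\ref{embed}, is an embedding theorem that works
when there are barely more than $d$ rows. It shares two ideas with \cite{Gen}:
the choice of scales by entropy, and the use of square roots of weights. The
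construction for (iii) adapts Fox's random deletion along a dyadic tree. The
added difficulty is that a column may now supply any number of entries of an
occurrence.

\subsection{Organization of the paper}
In Section~\ref{prelim} we describe $M(p,k)$ without the automaton, prove
Theorem~\ref{exponent}(i) and collect some facts on matrices.
Section~\ref{counting} contains the proof of Theorem~\ref{uniform}. Parts (ii)
and (iii) of Theorem~\ref{exponent} are proved in Sections~\ref{upper}
and~\ref{lower}. The last section gives two further consequences and lists what
remains open.

%=================================================================
\section{Definitions and preliminary results}\label{prelim}
In this section and the next, $p$ is a fixed pattern of length $\ell+1$ with
$d$ distinct letters, $k\geq d$, and implied constants depend only on $p$. Put
$$W_m(n)=\sum_{j=0}^m\binom nj(d-1)^{n-j}.$$

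\begin{definition}
A {\em skeleton} of length $m$ on $[k]$ is a sequence
$(S_0,a_1,S_1,\ldots,a_m,S_m)$ in which each $S_i$ is a $(d-1)$-subset of $[k]$
and $a_i\in[k]\setminus S_{i-1}$. It {\em generates} the words
$u_0a_1u_1\cdots a_mu_m$ with $u_i\in S_i^*$, and we call the $a_i$ {\em
separators}. A skeleton is a {\em ladder} if all the words it generates
avoid $p$.
\end{definition}

\begin{lemma}\label{ladder}
The greatest length of a ladder on $[k]$ is $M=M(p,k)$, and
$|[k]^n(p)|\geq W_M(n)$ for all $n$.
\end{lemma}
\begin{proof}
Given a ladder of length $m$, the words $u_0a_1\cdots a_ju_j$ with $j\leq m$
avoid $p$. A word has at most one such factorization, since $a_i$ must be the
first letter after $a_{i-1}$ that is not in $S_{i-1}$. Hence
$|[k]^n(p)|\geq W_m(n)$, and $m\leq M$ by Theorem~\ref{BMthm}.

Conversely, take a simple path through states $x_0,\ldots,x_M$ with $d-1$ loops
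each. Let $S_i$ be the set of labels of the loops at $x_i$, and let $a_i$ be
the label of the edge by which the path leaves $x_{i-1}$. Every word generated
by this skeleton is a subsequence of an accepted word, so the skeleton is a
ladder.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponent}(i)]
Let $h=k-d+1$ and take markers numbered $0,\ldots,h-1$. A marker $o$ at {\em
stage} $j$ occupies the letter $p_j+o$. All markers start at stage $1$. In
round $j=1,\ldots,\ell$ they move to stage $j+1$ one at a time, in decreasing
order of $o$ if $p_{j+1}\geq p_j$ and in increasing order otherwise. At all
times the occupied letters increase strictly with $o$. Let $S_i$ be the set of
the $d-1$ unoccupied letters after $i$ moves, and let $a_i$ be the letter that
the moving marker occupies just before move $i$. This is a skeleton of length
$\ell h$.

In a generated word, let $[j,o]$ denote the place of the separator belonging to
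the move of marker $o$ in round $j$. Let $[0,o]$ lie before the word and
$[\ell+1,o]$ after it. The letter $p_j+o$ does not occur strictly between
$[j-1,o]$ and $[j,o]$, because marker $o$ occupies it during that time.

Suppose that $y_1\cdots y_{\ell+1}$ is an occurrence of $p$ and put
$o_j=y_j-p_j$. Then $0\leq o_j<h$, and $p_j\leq p_{j'}$ implies
$o_j\leq o_{j'}$. We claim that $y_j$ lies at or to the right of $[j,o_j]$. For
$j=1$ this follows from the previous paragraph. If it holds for $j\leq\ell$,
then $y_{j+1}$ lies strictly to the right of $[j,o_j]$. By the order of the
moves in round $j$, it also lies strictly to the right of $[j,o_{j+1}]$, and
hence at or to the right of $[j+1,o_{j+1}]$. For $j=\ell+1$ the claim is
absurd, so the skeleton is a ladder.
\end{proof}

\begin{lemma}\label{super}
The function $M(p,k)+1$ is nondecreasing and superadditive in $k$. Hence
$\mu(p)=\lim_kM(p,k)/k$ exists in $(0,\infty]$.
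\end{lemma}
\begin{proof}
Monotonicity follows from Lemma~\ref{ladder}. Take longest ladders on alphabets
of sizes $k$ and $k'$. Put the second alphabet above the first if
$p_1\geq p_{\ell+1}$, and below it otherwise. Join the ladders, using a letter
from the first set of the second ladder as the new separator. An occurrence of
$p$ meeting both parts would have its first and last letters in the wrong
order. So we get a ladder of length $M(p,k)+M(p,k')+1$. The limit exists by
Fekete's lemma.
\end{proof}

We regard a $0$--$1$ {\em matrix} with $k$ rows as a sequence
$A=(A_1,\ldots,A_n)$ of subsets of $[k]$, its {\em columns}. Its {\em weight}
is $\sum_t|A_t|$. It {\em contains} $p$ if there are $t_1<\cdots<t_{\ell+1}$
and $y_j\in A_{t_j}$ such that $y_1\cdots y_{\ell+1}$ is order-isomorphic to
$p$. Replacing consecutive columns by their union preserves avoidance of $p$.
If $p$ is a permutation, so does merging consecutive rows.

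Let $G(p,k)$ be the least $N$ such that every matrix with $k$ rows and $N$
columns of size at least $d$ contains $p$, and let $G(p,s)=1$ for $s<d$. By
pigeonhole, $G(p,k)\leq(\ell+1)\binom kd$. The {\em matrix of a skeleton} has
the columns $S_{i-1}\cup\{a_i\}$, $1\leq i\leq m$. The matrix of a ladder
avoids $p$, so
\begin{equation}\label{MG}
M(p,k)<G(p,k).
\end{equation}

\begin{lemma}\label{merge}
If every matrix with $k$ rows and $F$ columns of size greater than $s$ contains
$p$, then $G(p,k)\leq F\cdot G(p,s)$.
\end{lemma}
\begin{proof}
Cut $F\cdot G(p,s)$ columns of size at least $d$ into $F$ groups of $G(p,s)$
consecutive columns. A group whose union has at most $s$ elements contains $p$.
If there is no such group, the matrix formed by the unions contains $p$.
\end{proof}

We use two published theorems. The first, by Marcus and Tardos \cite{MT}, says
that for each permutation $p$ there is an integer $c_p\geq d$ such that every
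$k\times k$ matrix avoiding $p$ has weight at most $c_pk$. With
Lemma~\ref{merge} it gives
\begin{equation}\label{crude}
G(p,k)\leq k\,G(p,c_p)\leq kd\binom{c_p}d,
\end{equation}
so $\mu(p)$ is finite for permutations.

The second concerns generalized Davenport--Schinzel sequences, which Alon and
Friedgut \cite{AF} brought into this subject. A word is {\em $d$-sparse} if any
$d$ consecutive letters are distinct. A {\em $(d,s)$-formation} is a
concatenation of $s$ permutations of the same $d$ letters. For fixed $d$ and
$s$, a $d$-sparse word on $k$ letters with no $(d,s)$-formation as a
subsequence has length at most $k\beta(k)$, where
$\beta(k)=2^{\alpha(k)^{O(1)}}$ and $\alpha$ is the inverse Ackermann function
\cite{Kl92,Niv}.

\begin{lemma}\label{matrices}
Let $\Num(p,k)$ be the number of matrices with $k$ rows that avoid $p$ and have
all columns of size $d$. Then $G(p,k)$ and $\log\Num(p,k)$ are $O(k)$ if $p$ is
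a permutation, and $O(k\log k)$ in general.
\end{lemma}
\begin{proof}
We use the halving argument of Klazar \cite{Kl00}. Let $p$ be a permutation. By
\eqref{crude}, the matrices to be counted can be padded with zeros,
injectively, to square matrices of some order $2^b=O(k)$. Merging rows and
columns in pairs maps the avoiding matrices of order $2^{a+1}$ to those of
order $2^a$, and each image has at most $15^{c_p2^a}$ preimages. So
$\log\Num(p,k)=O(2^b)$.

Now let $p$ be arbitrary, and let $E(n)$ be the greatest weight of a
$k\times n$ matrix avoiding $p$. Write out the columns of such a matrix one
after another, omitting from each column the letters that are among the last
$d-1$ written before it. The resulting word is $d$-sparse. It has no
$(d,2\ell+2)$-formation: otherwise we could form $p$ by taking one letter from
every second permutation, and these letters would come from distinct columns.
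Therefore
\begin{equation}\label{E1}
E(n)\leq k\beta(k)+(d-1)n,\qquad\text{and so}\qquad G(p,k)\leq k\beta(k)+1.
\end{equation}

Call a matrix {\em $j$-free} if there are no $d$ rows and $j$ disjoint
intervals of columns such that each of these rows has a one in each interval. A
matrix avoiding $p$ is $(\ell+1)$-free. We show, by the standard induction,
that a $j$-free matrix with $k$ rows and $2^a$ columns has weight at most
$2^jk+(d-1)2^a(a+1)^j$. This is clear for $j=1$ and for $a=0$. Otherwise split
the columns into halves. The rows meeting only the left half, and those meeting
only the right half, form two $j$-free matrices. The rows meeting both halves
form a $(j-1)$-free matrix on each half. Adding the four bounds gives at most
$2^jk+(d-1)2^a(a^j+a^{j-1})$, as required. Thus
\begin{equation}\label{E2}
E(2^a)=O\big(k+2^a(a+1)^{\ell+1}\big).
\end{equation}

Pad the matrices to $2^b$ columns, where $k\beta(k)\leq2^b<2k\beta(k)$. Merging
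columns in pairs repeatedly gives
$$\log\Num(p,k)\leq k\log2+\log3\sum_{a<b}E(2^a).$$
By \eqref{E2}, each of the $O(\log k)$ terms with $2^ab^{\ell+1}\leq k$ is
$O(k)$. For large $k$ there are $O(\log\log k)$ other terms, and each is
$O(k\beta(k))$ by \eqref{E1}. The total is $O(k\log k)$.
\end{proof}

%=================================================================
\section{Uniform asymptotics}\label{counting}
An avoiding word may have a skeleton that is longer than $M$. The point of the
following proof is that only $M+1$ of its factors can contribute to the power
of $n$.

\begin{proof}[Proof of Theorem \ref{uniform}]
The lower bound is in Lemma~\ref{ladder}. For the upper bound, write a word
$w\in[k]^n(p)$ as $u_0a_1u_1\cdots a_mu_m$, where each $u_i$ is the longest
prefix of the remaining word with at most $d-1$ distinct letters. For $i<m$ the
set $S_i$ of letters of $u_i$ has size $d-1$, and $a_{i+1}\notin S_i$. Let
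$S_m$ be a $(d-1)$-set containing the letters of $u_m$. The matrix of this
skeleton avoids $p$, since its columns are the sets of letters of disjoint
factors of $w$. So $m<G:=G(p,k)$, and at most $\Num(p,k)d^Gk^{d-1}$ skeletons
arise.

Let $z_i$ list $S_i$ in increasing order. Call $u\in S_i^*$ {\em rich} if it
has $z_i^{\ell+1}$ as a subsequence, and {\em poor} otherwise. The sum of
$(d-1)^{-|u|}$ over all poor $u\in S_i^*$ is the expected time until a
uniformly random sequence of letters from $S_i$ becomes rich. This equals
$\rho:=(\ell+1)(d-1)^2$.

Suppose that the rich factors of $w$ are $u_{i_0},\ldots,u_{i_j}$, in order.
Then
$$(S_{i_0},a_{i_0+1},S_{i_1},\ldots,a_{i_{j-1}+1},S_{i_j})$$
is a ladder, because every subsequence of length $\ell+1$ of a word that it
generates is a subsequence of $w$. Hence $j\leq M$.

Fix the skeleton, the set of rich indices and the poor factors, and let the
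poor factors have total length $n'\leq n-m$. As $j\leq m$, the number of ways
to choose the $j+1$ rich factors is at most
$$
\binom{n-m-n'+j}{j}(d-1)^{n-m-n'}\leq\binom nj(d-1)^{n-j}(d-1)^{-n'}
\leq W_M(n)(d-1)^{-n'}.
$$
The last bound also holds if there is no rich factor, since
$W_M(n)\geq(d-1)^n$. Summing over the poor factors gives at most
$\rho^{m+1}W_M(n)$, and there are $2^{m+1}$ sets of indices. Altogether
$$
|[k]^n(p)|\leq\Num(p,k)\,k^{d-1}(2d\rho)^{G}\,W_M(n),
$$
and Lemma~\ref{matrices} gives the upper bound.

For sharpness, note that $W_M(n)\leq d^n$. If $p$ is a permutation, take
$n=\lfloor k/2d\rfloor$. Either all strictly increasing or all strictly
decreasing words avoid $p$, so the ratio is at least $\binom kn/d^n\geq2^n$. If
$p$ is not a permutation, take $n=k$. The ratio is then at least $k!/d^k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{uniformcor}]
By \eqref{MG} and \eqref{crude} we have $M=O(k)$. Since $n\geq k$,
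$$\sum_{j\leq M}\binom nj\leq(n/k)^M(1+k/n)^n\leq(n/k)^Me^k.$$
If $n\geq M$, then $\binom nM(d-1)^{-M}\geq(n/M)^M(d-1)^{-M}\geq
(n/k)^Me^{-O(k)}$. If $n<M$, then $(n/k)^M=e^{O(k)}$ and $W_M(n)\geq(d-1)^n$.
So $W_M(n)=(d-1)^n(n/k)^Me^{O(k)}$, and Theorem~\ref{uniform} applies. Letting
$n\to\infty$ gives the estimate for $C(p,k)$.
\end{proof}

%=================================================================
\section{The largest exponent}\label{upper}
In this section $d$ is sufficiently large and implied constants are absolute.
Let
$$\lambda=\Big\lceil\exp\big(c_0\sqrt{\log d\log\log d}\,\big)\Big\rceil,$$
where $c_0$ is a sufficiently large absolute constant.

\begin{theorem}\label{embed}
Let $d\leq k\leq d^3$, and let $w$ be an integer with
$$0\leq w\leq\frac{k-d+1}{\lambda\sqrt d}.$$
Then every matrix $A$ with $k$ rows and $2^\lambda$ columns of size at least
$k-w$ contains every $p\in\sym_d$.
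\end{theorem}

We shall choose columns $t_1<\cdots<t_d$ at random along a tree, and then
choose the rows greedily. The zeros met by the greedy choice form a monotone
chain, and the task is to show that all such chains are short.

\subsection{Choosing the scales}
The case $w=0$ is trivial, as $2^\lambda\geq d$. So assume $w\geq1$ and, after
deleting some ones, that every column has size exactly $k-w$. Put
$$
L=\Big\lceil\sqrt{\log d/\log\log d}\,\Big\rceil,\qquad
B=\lceil d^{1/L}\rceil,\qquad\Lambda=\lceil B\log k\rceil,\qquad N=B^{L\Lambda}.
$$
Then $N\leq2^\lambda$, and we use only the first $N$ columns. A {\em block of
order $\sigma$} is an interval $(aB^\sigma,(a+1)B^\sigma]$ of $[N]$ with $a$ an
integer. If $\sigma\geq1$, it consists of $B$ blocks of order $\sigma-1$, its
{\em parts}. For a function $f$ on $[N]\times[k]$ write
$\|f\|=N^{-1}\sum_{t,x}f(t,x)$. The next lemma rests on the same entropy
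estimate as \cite[Lemma 4]{Gen}.

\begin{lemma}\label{scales}
There are integers $0=\sigma_0<\sigma_1<\cdots<\sigma_L\leq L\Lambda$ and
functions $\nu_0,\ldots,\nu_L:[N]\times[k]\to[0,1]$ such that
\begin{itemize}
\item[(a)] $\nu_0(t,x)=1$ if $x\notin A_t$, and $\nu_0(t,x)=0$ otherwise;
\item[(b)] for $i\geq1$ and $t$ in a block $I$ of order $\sigma_i$, the value
$\nu_i(t,x)$ is the largest of the $B$ averages of $\nu_{i-1}(\cdot,x)$ over
the parts of $I$;
\item[(c)] $w\leq\|\nu_i\|\leq e^iw$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\phi(z)=z\log z$. If $z_1,\ldots,z_B\geq0$ have mean $z$, then
\begin{equation}\label{maxent}
\max_az_a\leq(e-1)z+\sum_{a}\big(\phi(z_a)-\phi(z)\big).
\end{equation}
Indeed, for $z>0$ the sum equals $z\sum_a\psi(z_a/z)$, where
$\psi(u)=u\log u-u+1\geq\max(0,u-e+1)$.

Suppose that $f=\nu_{i-1}$ and $\sigma_{i-1}\leq(i-1)\Lambda$ have been found.
Let $f_\sigma(t,x)$ be the average of $f(\cdot,x)$ over the block of order
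$\sigma$ containing $t$, and put
$\Phi(\sigma)=N^{-1}\sum_{t,x}\phi(f_\sigma(t,x))$. We have
$\Phi(\sigma)\leq0$. By convexity and $\|f\|\geq1$ we also have
$\Phi(\sigma)\geq\|f\|\log(\|f\|/k)\geq-\|f\|\log k$. So there is a $\sigma_i$
with $\sigma_{i-1}<\sigma_i\leq\sigma_{i-1}+\Lambda$ and
$$\Phi(\sigma_i-1)-\Phi(\sigma_i)\leq\|f\|(\log k)/\Lambda\leq\|f\|/B.$$
Define $\nu_i$ by (b). Then $\|\nu_i\|\geq\|f\|$. Averaging \eqref{maxent} over
the blocks of order $\sigma_i$ and summing over $x$ gives
$$\|\nu_i\|\leq(e-1)\|f\|+B\big(\Phi(\sigma_i-1)-\Phi(\sigma_i)\big)\leq e\|f\|.
\qedhere$$
\end{proof}

\subsection{Choosing the columns}
Fix $p\in\sym_d$. For $0\leq i\leq L$, the {\em nodes of height $i$} are the
nonempty sets of positions $[d]\cap(aB^i,(a+1)B^i]$. Nodes of different heights
count as different. Ordered by inclusion they form a tree with root $[d]$, in
which every node has at most $B$ children.

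We assign to each node $J$ of height $i$ a random block $I_J$ of order
$\sigma_i$. The root gets a uniformly random block. Given $I_J$, the $a$th
child of $J$ gets a uniformly random block of order $\sigma_{i-1}$ inside the
$a$th part of $I_J$. All these choices are made independently. The leaves
$\{j\}$ receive single columns $t_j$, and $t_1<\cdots<t_d$.

A {\em box} is a product $Q=V\times X$ of intervals $V\subseteq[d]$ and
$X\subseteq[k]$. For a node $J$ of height $i$ and any $t\in I_J$, define
$$
\omega(J,Q)=|\{j\in J:p_j\in V\}|\cdot\sum_{x\in X}\nu_i(t,x).
$$
This does not depend on $t$. Let $\omega^*(J,Q)$ be the maximum of
$\omega(J',Q)$ over $J$ and all its descendants $J'$. By
Lemma~\ref{scales}(b),
\begin{equation}\label{supermart}
\sum_{J'\text{ a child of }J}\EE\big(\omega(J',Q)\mid I_J\big)\leq\omega(J,Q).
\end{equation}
Let $s$ be the least integer with $s!\geq3k^6$, so that $2\leq s=O(\log d)$.

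\begin{lemma}\label{good}
With positive probability both of the following hold.
\begin{itemize}
\item[(a)] For every node $J$ and every box $Q$, fewer than $s$ children $J'$
of $J$ satisfy $\omega^*(J',Q)>\omega(J,Q)$.
\item[(b)] $\omega^*([d],[d]\times[k])\leq3e^Lwd$.
\end{itemize}
\end{lemma}
\begin{proof}
For $\theta>0$ we have
\begin{equation}\label{doob}
\PP\big(\omega^*(J,Q)>\theta\mid I_J\big)\leq\omega(J,Q)/\theta.
\end{equation}
This follows by induction on the height. It is trivial if
$\omega(J,Q)>\theta$. Otherwise the event requires a child $J'$ with
$\omega^*(J',Q)>\theta$, and we apply \eqref{supermart}. By \eqref{doob} and
Lemma~\ref{scales}(c), statement (b) fails with probability at most $1/3$.

Fix $J$ and $Q$ and condition on $I_J$. The events
$\omega^*(J',Q)>\omega(J,Q)$ are independent for different children $J'$. By
\eqref{supermart} and \eqref{doob} their probabilities sum to at most $1$; if
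$\omega(J,Q)=0$, they all vanish. So the probability that at least $s$ of them
occur is at most $1/s!$. There are at most $Ld\cdot d^2k^2\leq k^6$ pairs
$(J,Q)$ in which $J$ is not a leaf. Hence (a) fails with probability at most
$1/3$.
\end{proof}

Fix an outcome as in Lemma~\ref{good}. A {\em $J$-chain} is a sequence of pairs
$(p_j,x)$, with $j\in J$ and $x\notin A_{t_j}$, whose first coordinates
increase weakly and whose second coordinates increase strictly. Put
$\kappa=7s\log_2(2k)$.

\begin{lemma}\label{chains}
If $J$ has height $i$, then every $J$-chain inside a box $Q$ has length at most
$\kappa^i\sqrt{w\,\omega^*(J,Q)}$.
\end{lemma}
\begin{proof}
If $i=0$, the length is at most $\omega(J,Q)$, and $\omega(J,Q)\leq w$. Now let
$i\geq1$ and put $y=\kappa^{i-1}\sqrt{w\,\omega^*(J,Q)}$. Colour each element
$(p_j,x)$ of the chain by the child of $J$ that contains $j$. As $p$ is a
permutation, the colour is determined by the first coordinate. By induction
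each colour occurs at most $y$ times.

Let $r\in\{1,2,4,\ldots\}$. Scan the chain from the left, and make a cut as
soon as the current segment has $s$ colours that each occur at least $r$ times
in it. This gives a partition $\Pi_r$ into some number $n_r$ of complete
segments and a remainder, which may be empty. In each segment of $\Pi_r$, the
remainder included, at most $s$ colours occur $r$ or more times.

Let $Q'=V'\times X'$ be the smallest box containing a complete segment. By
induction, $s$ children $J'$ satisfy
$r\leq\kappa^{i-1}\sqrt{w\,\omega^*(J',Q')}$. By Lemma~\ref{good}(a), one of
them has $\omega^*(J',Q')\leq\omega(J,Q')$. Thus
$$r\leq\kappa^{i-1}\sqrt{w\,\omega(J,Q')}.$$
The intervals $X'$ of different complete segments are disjoint. No value lies
in three of the intervals $V'$, since the middle segment would then have only
one colour. Now $\omega(J,Q')$ is the product of an additive function of $V'$
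and an additive function of $X'$. So the Cauchy--Schwarz inequality gives
$\sum_{Q'}\sqrt{\omega(J,Q')}\leq\sqrt{2\omega(J,Q)}$, and therefore
\begin{equation}\label{segments}
r\,n_r\leq\sqrt2\,y.
\end{equation}

Call an element {\em $r$-heavy} if its colour occurs at least $r$ times in its
segment of $\Pi_r$. Every element is $1$-heavy, and none is $r$-heavy when
$r>\min(y,k)$. So every element is $r$-heavy but not $2r$-heavy for some power
of two $r\leq\min(y,k)$. Fix such an $r$. The common refinement of $\Pi_r$ and
$\Pi_{2r}$ has at most $n_r+n_{2r}+1$ pieces. Within one piece, the elements
that are $r$-heavy but not $2r$-heavy have at most $s$ colours, and there are
fewer than $2r$ of each colour. By \eqref{segments} their total number is at
most
$$2sr(n_r+n_{2r}+1)\leq2s\big(\sqrt2+\sqrt2/2+1\big)y\leq7sy.$$
There are at most $\log_2(2k)$ values of $r$, so the chain has length at most
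$\kappa y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
We have $\kappa=O(\log^2d)$. By Lemmas~\ref{good}(b) and~\ref{chains}, every
$[d]$-chain has length at most
$$\kappa^L\sqrt{3e^Ld}\;w<\lambda\sqrt d\,w\leq k-d+1.$$
Put $x_0=0$. For $v=1,\ldots,d$ in turn, let $j$ be the position with $p_j=v$,
and let $x_v$ be the least element of $A_{t_j}$ greater than $x_{v-1}$. Record
the pair $(v,x)$ for each letter $x$ passed over in this step. The recorded
pairs form a chain. If some $x_v$ did not exist, every letter other than
$x_1,\ldots,x_{v-1}$ would be recorded, and the chain would have length at
least $k-d+1$. So all the $x_v$ exist, and they give an occurrence of $p$.
\end{proof}

\subsection{From few rows to many}
Let $G(k)=\max_{p\in\sym_d}G(p,k)$, a nondecreasing function of $k$. By
\eqref{MG}, the next theorem implies Theorem~\ref{exponent}(ii).

\begin{theorem}\label{Gbound}
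For all $k$ we have $G(k)\leq k\exp\big(O(\lambda^2\sqrt d\log^2d)\big)$.
\end{theorem}
\begin{proof}
First let $d\leq k\leq d^3$, and put $h=k-d+1$ and
$w=\lfloor h/(\lambda\sqrt d)\rfloor$. Theorem~\ref{embed} and
Lemma~\ref{merge} give $G(k)\leq2^\lambda G(k-w-1)$. This step replaces $h$ by
at most $h(1-1/(\lambda\sqrt d))$. After $O(\lambda\sqrt d\log d)$ steps fewer
than $d$ rows remain. Hence
$$g:=G(d^3)\leq\exp\big(O(\lambda^2\sqrt d\log d)\big).$$

Next we use a block decomposition in the manner of \cite{MT}. Let $\ex(k,n)$ be
the greatest weight of a $k\times n$ matrix that avoids some $p\in\sym_d$.
Transposing shows that $\ex(k,n)=\ex(n,k)$. Let $\tau=d^3$, and cut an avoiding
matrix with $\tau k$ rows into $k$ strips of $\tau$ consecutive rows. In each
strip fewer than $g$ columns have $d$ or more ones. Merging each strip into one
row preserves avoidance, so
\begin{equation}\label{strips}
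\ex(\tau k,n)\leq g\tau k+d\ex(k,n).
\end{equation}
By induction, $\ex(\tau^a,n)\leq2g\tau^a+d^an$. Applying \eqref{strips} in both
directions gives
$$\ex(\tau^{a+1},\tau^{a+1})\leq(d+1)g\tau^{a+1}+d^2\ex(\tau^a,\tau^a),$$
and so $\ex(\tau^a,\tau^a)\leq3dg\tau^a$, again by induction. Put $H=3d^4g$.
Rounding $k$ up to a power of $\tau$, we obtain for all $k$ and $n$
\begin{equation}\label{exbounds}
\ex(k,k)\leq Hk,\qquad\ex(k,n)<Hk+dk^{1/3}n.
\end{equation}

The first bound and Lemma~\ref{merge} give $G(k)\leq kG(H)$, so it remains to
estimate $G(H)$. Let $d^3<k\leq H$. Then $k^{3/4}\geq dk^{1/3}+1$. By the
second bound, a matrix with $k$ rows and $Hk$ columns of size greater than
$k^{3/4}$ contains every $p\in\sym_d$. Lemma~\ref{merge} now gives
$G(k)\leq H^2G(\lfloor k^{3/4}\rfloor)$. Starting from $k=H$, we reach
$k\leq d^3$ in $O(\log\log H)=O(\log d)$ steps. Thus
$G(H)\leq gH^{O(\log d)}$.
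\end{proof}

%=================================================================
\section{The typical exponent}\label{lower}
We build a long ladder whose sets are, essentially, unions of intervals. The
next lemma says where to put the intervals. Its proof uses random deletion
along a binary tree and a count of subtrees, following the ideas of \cite{Fox};
see also \cite[Lemma 3]{Gen}. We have not tried to optimize the constants.

\begin{lemma}\label{tree}
Let $r$ be a positive multiple of $32$, and put $K=2^9r$ and $N=2^{r/32-1}$.
There are distinct $r$-subsets $T_1,\ldots,T_N$ of $[K]$ with the following
property. For every $U\subseteq[K]$ of size $r/4$, the set $[N]$ can be
partitioned into at most $K$ intervals so that each interval $I$, except
possibly one singleton, has an element of $U$ that lies in no $T_t$ with
$t\in I$.
\end{lemma}
\begin{proof}
Take the complete binary tree with leaves $1,\ldots,N$. Give each node $2^{13}$
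independent, uniformly random labels from $[K]$. A node is {\em clean} for $U$
if none of its labels is in $U$. This has probability
$(1-2^{-11})^{2^{13}}<1/8$. Let $\mathcal T_U$ be the set of nodes that are
clean together with all their ancestors. If $|\mathcal T_U|\geq K$, then some
subtree with exactly $K$ nodes, containing the root, is entirely clean. There
are at most $4^K$ such subtrees and fewer than $2^K$ sets $U$. So we can fix
the labels in such a way that $|\mathcal T_U|<K$ for every $U$.

The path from the root to a leaf $t$ has $r/32$ nodes and hence at most $K/2$
labels. We choose $T_1,\ldots,T_N$ in turn, with $T_t$ disjoint from these
labels. A uniformly random such $r$-set meets a given earlier set in $r/4$ or
more elements with probability at most
$\binom r{r/4}(2r/K)^{r/4}\leq2^{-r}$. Since $N<2^r$, we can arrange that
$|T_t\cap T_{t'}|<r/4$ whenever $t\neq t'$.

Given $U$, partition $[N]$ into the leaves that belong to $\mathcal T_U$ and
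the sets of leaves below the topmost nodes that are not clean. There are at
most $|\mathcal T_U|+1\leq K$ intervals. An interval of the second kind has the
required element, namely a label in $U$ of its node. So does a singleton
$\{t\}$, unless $U\subseteq T_t$, and this holds for at most one $t$.
\end{proof}

For each $U$ fix such a partition, and designate one such element of $U$ for
each non-exceptional interval. Let $Y_U$ be the word formed by the designated
elements from left to right. Its length is at most $K$.

\begin{proof}[Proof of Theorem \ref{exponent}(iii)]
Let $d$ be large and put
$$
r=32\lfloor\sqrt d/2^{32}\rfloor,\qquad q=2^{23}r,\qquad
a=\lceil2d/q\rceil,\qquad b=2^{10}a.
$$
Then $K\leq q\leq\sqrt d/16$ and $(2r+1)b\leq3bK<d$.

{\em The random pattern.} Let $\xi_1,\ldots,\xi_d$ be independent and uniform
on $(0,1]$, and let $p\in\sym_d$ be order-isomorphic to this sequence. Put
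$z_j=\lceil q\xi_j\rceil$ and $V_i=\{p_j:z_j=i\}$. The sets $V_1,\ldots,V_q$
are consecutive intervals of values. Write $z_1\cdots z_d=z'z''z'''$, where
$z'$ and $z'''$ have length $\lfloor d/3\rfloor$. Call $p_j$ a {\em middle
value} if position $j$ belongs to $z''$. With probability tending to $1$:
\begin{itemize}
\item[(a)] each $V_i$ has at most $a$ elements and contains a middle value;
\item[(b)] for every $U$ and every strictly increasing map $\iota:U\to[q]$, the
word $\iota(Y_U)$ is a subsequence of both $z'$ and $z'''$.
\end{itemize}
Indeed, (a) fails with probability at most $2qe^{-d/3q}$, by Chernoff's bound.
For (b), match a fixed word of length at most $K$ greedily against $z'$ or
$z'''$. The number of successes is binomial with mean at least
$d/4q\geq64q$, so the matching fails with probability at most $e^{-8q}$. There
are at most $2^{K+q}\leq4^q$ pairs $(U,\iota)$.

Fix $p$ satisfying (a) and (b). By (a), any $2a$ consecutive values include a
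whole $V_i$, and hence a middle value.

{\em The ladder.} Choose middle values $g_i\in(2bi,2bi+b]$ for $0\leq i\leq r$.
Then $0<g_i-g_{i-1}<3b$. Our alphabet consists, from the bottom up, of $g_0-1$
low letters, $K$ {\em bands} of $3b$ letters each, and $d-g_r$ high letters. It
has at most $2d$ letters. Let $S_t$ consist of the low letters, the high
letters and, for $1\leq i\leq r$, the first $g_i-g_{i-1}$ letters of the band
whose number is the $i$th smallest element of $T_t$. The sets
$S_1,\ldots,S_N$ are distinct and have size $d-1$. Moreover,
\begin{equation}\label{gaps}
|S_t\cap[1,x]|+1\in\{g_0,\ldots,g_r\}\quad\text{for every letter }x\notin S_t.
\end{equation}

We claim that every word in $S_1^*S_2^*\cdots S_N^*$ avoids $p$. Suppose not,
and let $D$ be the set of the $d$ letters of an occurrence. The value $v$ is
played by the $v$th smallest letter of $D$. At least $g_r-g_0+1>(2r-1)b$
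letters of $D$ lie in bands. The bands with fewer than $2a$ letters of $D$ hold
fewer than $2aK=rb$ of them in all. So more than $(r-1)/3\geq r/4$ bands have
at least $2a$ letters of $D$. Let $U$ be a set of $r/4$ such bands. For each
$u\in U$ there is an index $\iota(u)$ such that all values in $V_{\iota(u)}$
are played by letters of band $u$. The map $\iota$ is strictly increasing.

Let $I_1,I_2,\ldots$ be the intervals of the partition belonging to $U$. Say
that an entry of the occurrence {\em comes from} $I_i$ if it lies in a factor
$S_t^*$ with $t\in I_i$. If $u$ is the designated element of $I_i$, then no
entry with value in $V_{\iota(u)}$ comes from $I_i$. Consider a copy of
$\iota(Y_U)$ in $z'$. By induction on $i$, as long as $I_1,\ldots,I_i$ are
non-exceptional, the entry at the $i$th position of this copy comes from an
interval later than $I_i$. It follows that there is an exceptional interval
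$\{t\}$, and that all entries after those of $z'$ come from it or from later
intervals. The same argument, run from the right in $z'''$, shows that all
entries before those of $z'''$ come from it or from earlier intervals. So every
middle value is played by a letter of $S_t$.

Since $|D|>|S_t|$, there is a least letter $x$ with
$|D\cap[1,x]|>|S_t\cap[1,x]|$. Then $x\in D\setminus S_t$, and $x$ plays the
value $|S_t\cap[1,x]|+1$. By \eqref{gaps} this is a middle value. This
contradiction proves the claim.

Taking separators from the sets $S_{t+1}\setminus S_t$, we obtain a ladder of
length $N-1$. So $M(p,2d)+1\geq N$. By Lemma~\ref{super},
$M(p,k)+1\geq\lfloor k/2d\rfloor N\geq kN/4d$ for all $k\geq2d$. As
$N=\exp(\Omega(\sqrt d))$, the proof is complete.
\end{proof}

%=================================================================
\section{Further results and open problems}

\subsection{Repeated letters}
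By \eqref{MG} and \eqref{E1}, every fixed pattern satisfies
$M(p,k)\leq k2^{\alpha(k)^{O(1)}}$. A linear bound can fail when $p$ is not a
permutation. Hart and Sharir \cite{HS} constructed words $w_0w_1\cdots w_m$ on
$k$ letters, with $m=\Omega(k\alpha(k))$, that have no two equal neighbours and
no subsequence $xyxyx$ with $x\neq y$. Taking $S_i=\{w_i\}$ and $a_i=w_i$ gives
a ladder for $12121$. Hence $\mu(12121)=\infty$.

\subsection{Rectangular matrices}
A $k\times n$ matrix avoiding some $p\in\sym_d$ has fewer than $G(k)$ columns
with $d$ or more ones. By \eqref{exbounds} these columns have total weight at
most $H\max(k,G(k))$. So Theorem~\ref{Gbound} gives
$$\ex(k,n)\leq(d-1)n+k\exp\big(d^{1/2+o(1)}\big)$$
for all $k$ and $n$. The coefficient $d-1$ is optimal, as $d-1$ full rows show.
For $n=k$ this is Geneson's bound \cite{Gen} on the F\"uredi--Hajnal limit,
with a slightly weaker $o(1)$ term.

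\subsection{Open problems}
Parts (ii) and (iii) of Theorem~\ref{exponent} determine the largest and the
typical value of $\log\mu(p)$ only up to a factor $d^{o(1)}$.

\begin{problem}
Is $\log\mu(p)=O(\sqrt d)$ for all $p\in\sym_d$? How large can $M(p,k)$ be when
$k-d=o(d)$?
\end{problem}

We also have no closed formula for $M(p,k)$ for an individual pattern in
general. The tables in \cite{BM} give $M(1324,k)=7,11,16$ for $k=5,6,7$,
whereas the bound in Theorem~\ref{exponent}(i) is $6,9,12$.

\begin{problem}
For which patterns does equality hold in Theorem~\ref{exponent}(i) for all $k$?
What is $\mu(1324)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AF} N.~Alon and E.~Friedgut, On the number of permutations avoiding a
given pattern, {\em J. Combin. Theory Ser. A} {\bf 89} (2000), 133--140.

\bibitem{BM} P.~Br\"and\'en and T.~Mansour, Finite automata and pattern
avoidance in words, {\em J. Combin. Theory Ser. A} {\bf 110} (2005), 127--145.
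Numbering as in arXiv:math/0309269.

\bibitem{CK} J.~Cibulka and J.~Kyn\v cl, Better upper bounds on the
F\"uredi--Hajnal limits of permutations, in {\em Proc. 28th ACM--SIAM Symposium
on Discrete Algorithms}, 2017, 2280--2293.

\bibitem{Fox} J.~Fox, Stanley--Wilf limits are typically exponential,
arXiv:1310.8378.

\bibitem{Gen} J.~Geneson, The maximum and typical Stanley--Wilf limits have the
same exponent, arXiv:2612.32324.

\bibitem{HS} S.~Hart and M.~Sharir, Nonlinearity of Davenport--Schinzel
sequences and of generalized path compression schemes, {\em Combinatorica}
{\bf 6} (1986), 151--177.

\bibitem{Kl92} M.~Klazar, A general upper bound in extremal theory of
sequences, {\em Comment. Math. Univ. Carolin.} {\bf 33} (1992), 737--746.

\bibitem{Kl00} M.~Klazar, The F\"uredi--Hajnal conjecture implies the
Stanley--Wilf conjecture, in {\em Formal Power Series and Algebraic
Combinatorics (Moscow, 2000)}, Springer, 2000, 250--255.

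\bibitem{MR} T.~Mansour and R.~Rastegar, Pattern occurrences in $k$-ary words
revisited: a few new and old observations, arXiv:2102.00443.

\bibitem{MRR} T.~Mansour, R.~Rastegar and A.~Roitershtein, Finite automata,
probabilistic method, and occurrence enumeration of a pattern in words and
permutations, arXiv:1905.05646.

\bibitem{MT} A.~Marcus and G.~Tardos, Excluded permutation matrices and the
Stanley--Wilf conjecture, {\em J. Combin. Theory Ser. A} {\bf 107} (2004),
153--160.

\bibitem{Niv} G.~Nivasch, Improved bounds and new techniques for
Davenport--Schinzel sequences and their generalizations, {\em J. ACM} {\bf 57}
(2010), Article 17.

\bibitem{Reg} A.~Regev, Asymptotics of the number of $k$-words with an
$\ell$-descent, {\em Electron. J. Combin.} {\bf 5} (1998), \#R15.

\end{thebibliography}
\end{document}
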